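# A short proof that non-semisimple classes of PSLₙ(q) collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruskiewitsch, Carnovale and García proved that the non-semisimple conjugacy classes of $\mathrm{PSL}_n(q)$ collapse, apart from a short list of unipotent classes. We give a short proof, with a smaller list of exceptions. Its only substantial input on Nichols algebras is the theorem of Heckenberger and Schneider that underlies the criterion of type D. No classification of Weyl groupoids or of Nichols algebras is used.

## 1. Statement and previous work

Throughout, $q$ is a power of a prime $p$, Nichols algebras are complex, and $x\triangleright y=xyx^{-1}$.

Let $\mathcal O$ be a nontrivial conjugacy class of a finite non-abelian simple group. A rack 2-cocycle on $\mathcal O$ amounts to a nonzero finite-dimensional space $M=\bigoplus_{y\in\mathcal O}M_y$ with operators $g_x\in \mathrm{GL}(M)$, $x\in\mathcal O$, such that
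$$g_xM_y=M_{x\triangleright y},\qquad g_xg_yg_x^{-1}=g_{x\triangleright y}.$$
The braiding $c(m\otimes m')=g_xm'\otimes m$, for $m\in M_x$, defines a Nichols algebra $\mathfrak B(M)$. The cocycle is *finite* if the $g_x$ generate a finite group, and *faithful* if they are distinct. The class $\mathcal O$ *collapses* if $\dim\mathfrak B(M)=\infty$ for every finite faithful cocycle [AFGV, Definition 2.2].

**Theorem 1.** *Suppose that $n\ge3$ and $(n,q)\ne(3,2)$, or that $n=2$ and $q>9$ is an odd square. Then every non-semisimple conjugacy class of $\mathrm{PSL}_n(q)$ collapses.*

### Previous results

The main theorem of Andruskiewitsch, Carnovale and García [ACG1, Theorem 1.3] excludes the groups $\mathrm{PSL}_2(q)$ with $q=2,3,4,5,9$. It says that a non-semisimple class collapses unless it is one of the following unipotent classes.

| $n$ | Jordan type | $q$ |
|---|---|---|
| 2 | $(2)$ | even, or not a square |
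| 3 | $(3)$ | $2$ |
| 3 | $(2,1)$ | even |
| 4 | $(2,1,1)$ | even |

A non-semisimple matrix in $\mathrm{SL}_2(q)$ or $\mathrm{SL}_3(2)$ has only one eigenvalue, so it is a scalar times a unipotent matrix. Hence Theorem 1 implies that theorem in full. It also removes the last row, and the third row for $q>2$.

The proof in [ACG1] treats unipotent classes by Jordan type, and then the other classes by the structure of the centralizer of the semisimple part. It uses two criteria:

- type D [AFGV], which rests on [HS];
- type F, which rests on the classification of finite Weyl groupoids [CH].

Later, [ACG3] removed the last two rows of the table. That argument keeps the proof of [ACG1] and adds a third criterion, type C, which rests on the rank two classification [HV]. The recent paper [AC] takes these results as input. It adds a fourth criterion, based on the classification over solvable groups [AHV], which reaches further classes in $\mathrm{PSL}_2(q)$.

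### What is new

The statement of Theorem 1 follows from [ACG1] and [ACG3] together; the latter also covers the involutions of $\mathrm{PSL}_3(2)$. Our contribution is the proof, which makes two simplifications.

1. **One criterion suffices.** The theorem of [HS] has two conclusions, and type D uses only the first. We also use the second, in subgroups that need not be generated by elements of the class. This replaces types F and C, together with the classifications behind them.
2. **One reduction suffices.** Restriction to an invariant subspace, modulo scalars, handles unipotent and non-unipotent elements together. It leaves five small configurations, all checked by hand below.

Sections 2–4 prove Theorem 1 without using any result of [ACG1]. Section 5 also derives the second theorem of [ACG1], on Yetter–Drinfeld modules.

## 2. The criterion

Call two conjugacy classes $R,S$ of a finite group $H$ *compatible* if

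- **(a)** $(rs)^2=(sr)^2$ for all $r\in R$ and $s\in S$, and
- **(b)** the non-commuting pairs in $R\times S$ form at most one orbit under simultaneous conjugation by $H$.

A surjective homomorphism sends compatible classes to compatible classes. For (b), this is because a non-commuting pair in the image lifts to a non-commuting pair in $R\times S$.

**Theorem** (Heckenberger–Schneider [HS, Theorem 8.6]). *Let $V,V'$ be simple Yetter–Drinfeld modules over a finite group $H$, with supports $R,S$. If $\dim\mathfrak B(V\oplus V')<\infty$, then $R$ and $S$ are compatible.*

In [HS], the orbits in (b) are written as double cosets of two centralizers. It matters for us that $R\cup S$ need not generate $H$, so we recall the reason for (b). By [HS, Theorem 7.2(3)], the module $(\mathrm{id}-c^2)(V\otimes V')$ is simple or zero. Each $H$-orbit in $R\times S$ gives a $c^2$-stable summand of $V\otimes V'$. On that summand $c^2\ne\mathrm{id}$ whenever the pairs in the orbit do not commute.

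Call an element $x$ of a finite group $G$ *obstructed in $G$* if some subgroup $H\le G$ has two distinct incompatible classes contained in the $G$-class of $x$.

**Lemma 2.** *If $x$ is obstructed in a finite non-abelian simple group $G$, then its class $\mathcal O$ collapses.*

*Proof.* Let $R,S\subset\mathcal O$ be distinct incompatible classes of $H\le G$. Let $(M,(g_y))$ be a finite cocycle and put $\Gamma=\langle g_y:y\in\mathcal O\rangle$.

The class $\mathcal O$ generates $G$, and $G$ acts faithfully on it. So the action of $\Gamma$ on the set of summands $M_y$ gives a surjection $\pi:\Gamma\to G$ with
$$\pi(g_y)=y,\qquad \gamma g_y\gamma^{-1}=g_{\pi(\gamma)\triangleright y}.$$

Give $M_y$ the degree $g_y$. Then $\bigoplus_{y\in R}M_y$ and $\bigoplus_{y\in S}M_y$ are Yetter–Drinfeld modules over $\pi^{-1}(H)$. Choose a simple submodule of each, say $V$ and $V'$. Their supports map onto $R$ and $S$, so they are incompatible. Hence $\mathfrak B(V\oplus V')$ is infinite-dimensional. Since $R\cap S=\emptyset$, the space $V\oplus V'$ is a braided subspace of $M$, and $\mathfrak B(V\oplus V')\subseteq\mathfrak B(M)$. ∎

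Let $W$ be a finite-dimensional $\mathbb F_q$-space. We call $y\in\mathrm{GL}(W)$ *obstructed* if its image $\bar y$ is obstructed in
$$G_y=\mathrm{PSL}(W)\langle\bar y\rangle\le\mathrm{PGL}(W).$$
This property is unchanged when $y$ is multiplied by a scalar or replaced by a similar operator. If $\det y=1$, then $G_y=\mathrm{PSL}(W)$.

**Lemma 3.** *If the restriction $y$ of $x\in\mathrm{GL}_n(q)$ to an invariant subspace $W$ is obstructed, then so is $x$.*

*Proof.* Extend the elements of $\mathrm{SL}(W)$ by the identity on a linear complement of $W$. Modulo scalars, these extensions and $x$ generate a subgroup $K\le G_x$. Restriction to $W$ is a surjection $\phi:K\to G_y$ with $\phi(\bar x)=\bar y$.

Let $r,s$ be conjugates of $\bar y$ lying in distinct incompatible classes of $H\le G_y$. Lift them to $K$-conjugates of $\bar x$. The classes of these lifts in $\phi^{-1}(H)$ are distinct and incompatible, because their images are. ∎

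## 3. Reduction to five configurations

Put $u=\begin{pmatrix}1&1\\0&1\end{pmatrix}$.

**Proposition 4.** *The following operators over $\mathbb F_q$ are obstructed:*

1. *$\zeta\otimes u$ and $\zeta\oplus u$, where $\zeta$ has irreducible characteristic polynomial of degree $d\ge2$;*
2. *$u\oplus\lambda$, where $\lambda\in\mathbb F_q\setminus\{0,1\}$;*
3. *every nontrivial unipotent element of $\mathrm{GL}_3(q)$, if $q>2$;*
4. *every nontrivial unipotent element of $\mathrm{GL}_4(q)$, if $q=2$;*
5. *$u$, if $q>9$ is an odd square.*

*Proof of Theorem 1, given Proposition 4.* By Lemma 2, it suffices to show that every non-semisimple $x\in\mathrm{GL}_n(q)$ is obstructed. For $n=2$ this is (5). For $n\ge3$ we find a suitable invariant subspace and apply Lemma 3.

Since $x$ is not semisimple, the $\mathbb F_q[X]$-module it defines has a submodule $W\cong\mathbb F_q[X]/(f^2)$ with $f$ irreducible.

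If $\deg f\ge2$, let $\zeta$ be the companion matrix of $f$. The operator $\zeta\otimes u$ has characteristic polynomial $f^2$. It is not semisimple, since $p$ divides its order. So it is similar to $x|_W$, and (1) applies.

If $\deg f=1$, rescale $x$ so that $x|_W$ is similar to $u$. There are two possibilities.

- If $x$ is not unipotent, it has an irreducible invariant subspace $W'$ on which $x-1$ is invertible. Then (1) or (2) applies to $W\oplus W'$.
- If $x$ is unipotent, extend $W$ to an invariant subspace of dimension $3$ when $q>2$, or of dimension $4$ when $q=2$. Then (3) or (4) applies. ∎

## 4. Proof of Proposition 4

We work modulo scalars. We use two tests, one for each compatibility condition. In both, $r$ and $s$ are $\mathrm{SL}$-conjugates of the operator $y$ under study.

**Test A** (type D). *If $r$ and $s$ have different images in an abelian quotient of $\langle r,s\rangle$, and $(rs)^2\ne(sr)^2$, then $y$ is obstructed.*

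Indeed, their classes in $H=\langle r,s\rangle$ are distinct and violate (a). The inequality holds, in particular, if some homomorphism sends $rs$ and $sr$ to different elements of order $3$.

For the second test, let $Q$ be the group of block matrices
$$[a,b,z]=\begin{pmatrix}1&a&z\\0&I_m&b\\0&0&1\end{pmatrix},$$
where $a$ is a row and $b$ is a column. The map $\nu[a,b,z]=(a,b)$ is a homomorphism to an additive group. The elements $[a,b,z]$ and $[a',b',z']$ commute exactly when $ab'=a'b$.

Let $T\le\mathrm{SL}_{m+2}(q)$ be a group of block diagonal matrices whose conjugation action on the nonzero pairs $(a,b)$ is free. Then $QT$ contains no nontrivial scalar, so it embeds in $\mathrm{PSL}_{m+2}(q)$.

**Test B.** *Suppose that $r,s\in Q$ and that $\nu(r),\nu(s)$ lie in different $T$-orbits. If, for some $1\ne t\in T$, the element $r$ commutes with neither $s$ nor $t\triangleright s$, then $y$ is obstructed.*

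Indeed, $H=QT$ acts on the values of $\nu$ through $T$, so $r$ and $s$ are not conjugate in $H$. Both $\nu(r)$ and $\nu(s)$ are nonzero, since $r$ and $s$ do not commute. By freeness, an element of $H$ that centralizes $r$ lies in $Q$, and so fixes $\nu(s)$. But $t$ moves $\nu(s)$. Thus the pairs $(r,s)$ and $(r,t\triangleright s)$ are not conjugate in $H$, and (b) fails.

### Case (1)

View $\zeta$ as multiplication by an element of $E=\mathbb F_{q^d}$ with minimal polynomial $f$ of degree $d$. We first find an $\mathbb F_q$-linear operator $\eta$ on $E$ such that $f(\eta)=0$ and the images of $\zeta,\eta$ in $\mathrm{PGL}(E)$ are distinct and commute.

- If $\zeta^q\notin\mathbb F_q\zeta$, take $\eta=\zeta^q$.
- Otherwise $\zeta^q=\lambda\zeta$ with $1\ne\lambda\in\mathbb F_q$. From $\zeta^{q^d}=\zeta$ we get $\lambda^d=1$. Hence $\zeta^d\in\mathbb F_q$ and $f=X^d-\zeta^d$. Choose $\alpha\in E$ of norm $\zeta^d$ and put $\eta(e)=\alpha e^q$. Then $\eta^d=\zeta^d$ and $\eta\zeta=\lambda\zeta\eta$. Since $\lambda\ne1$, the operator $\eta$ is not a scalar multiple of $\zeta$.

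As $f(\eta)=0$, we have $\eta=g\zeta g^{-1}$ for some $g\in\mathrm{GL}(E)$. The determinant on $E^\times$ is the norm, which is onto $\mathbb F_q^\times$. Multiplying $g$ on the right by an element of $E^\times$, we may assume $\det g=1$.

The matrix $u'=\begin{pmatrix}1&0\\-1&1\end{pmatrix}$ is the conjugate of $u$ by $w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Let $*$ stand for either $\otimes$ or $\oplus$, and put
$$r=\zeta*u,\qquad s=\eta*u'.$$
These are conjugate by $g*w$, which has determinant $1$.

The group $\langle r,s\rangle$ maps to $\mathrm{PGL}(E)\times\mathrm{PGL}_2(q)$. In the first factor, $r$ and $s$ have distinct commuting images. In the second, $rs$ and $sr$ map to
$$uu'=\begin{pmatrix}0&1\\-1&1\end{pmatrix},\qquad u'u=\begin{pmatrix}1&1\\-1&0\end{pmatrix},$$
which are different elements of order $3$. Test A applies.

### Case (2)

The upper triangular matrices $r=u\oplus\lambda$ and $s=\lambda\oplus u$ are conjugate by a cyclic permutation matrix, which has determinant $1$. Their diagonals $(1,1,\lambda)$ and $(\lambda,1,1)$ are not proportional, so they differ in an abelian quotient. We have
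$$rs=\begin{pmatrix}\lambda&1&1\\0&1&1\\0&0&\lambda\end{pmatrix},\qquad sr=\begin{pmatrix}\lambda&\lambda&0\\0&1&\lambda\\0&0&\lambda\end{pmatrix}.$$
The first rows of their squares are
$$(\lambda^2,\ \lambda+1,\ 2\lambda+1)\quad\text{and}\quad(\lambda^2,\ \lambda^2+\lambda,\ \lambda^2).$$
If these rows were proportional, they would be equal. This would give $\lambda^2=1$ and $2\lambda=0$, hence $p=2$ and $\lambda=1$, which is excluded. Test A applies.

### Case (3)

Take $m=1$ and $T=\{\mathrm{diag}(t,1,t^{-1}):t\in\mathbb F_q^\times\}$, which is nontrivial as $q>2$. It acts by $(a,b)\mapsto(ta,tb)$. Two elements of $Q$ fail to commute exactly when their images under $\nu$ are linearly independent. So Test B applies to *any* two non-commuting conjugates of $y$ in $Q$.

For type $(2,1)$, take $[1,0,0]$ and $[0,1,0]$. They are conjugate by a cyclic permutation matrix.

For type $(3)$, take the Jordan block $[1,1,0]$ and its conjugate $[\lambda^3,1,0]$ by $\mathrm{diag}(\lambda^2,\lambda^{-1},\lambda^{-1})$, where $\lambda\in\mathbb F_q^\times$ and $\lambda^3\ne1$. Such a $\lambda$ exists unless $q=4$.

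There remains type $(3)$ with $q=4$. Let $\omega\in\mathbb F_4^\times$ have order $3$. On a basis $(e_j)_{j\in\mathbb Z/3}$ define
$$Ce_j=e_{j+1},\qquad De_j=\omega^je_j,\qquad Fe_j=\sum_k\omega^{jk}e_k.$$
Then $F^2e_j=e_{-j}$. So $(F-1)^4=0\ne(F-1)^2$, and $F$ is unipotent of type $(3)$. The Jordan block is conjugate to its inverse in $\mathrm{GL}_3(2)=\mathrm{SL}_3(2)$. As $F$ is similar to that block, $F$ is conjugate to $F^{-1}$ in $\mathrm{SL}_3(4)$.

We have $\det C=\det D=1$ and
$$DC=\omega CD,\qquad FCF^{-1}=D,\qquad FDF^{-1}=C^{-1}.$$
Thus, modulo scalars, $N=\langle C,D\rangle\cong(\mathbb Z/3)^2$ is normalized by $F$. Put $r=F$ and $s=CF^{-1}C^{-1}$. Their images in $N\langle F\rangle/N\cong\mathbb Z/4$ are different. Also $rs=DC^{-1}$ and $sr=CD$ are different elements of order $3$. Test A applies.

### Case (4)

First consider the transvections, which form one class of $\mathrm{GL}_4(2)=\mathrm{SL}_4(2)$. Take $m=2$ and $T=\langle\mathrm{diag}(1,g,1)\rangle$, where $g\in\mathrm{GL}_2(2)$ has order $3$. The generator acts by $(a,b)\mapsto(ag^{-1},gb)$, so the action on nonzero pairs is free.

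Fix a row $a\ne0$. There are two columns $b$ with $ab=1$, and they lie in the same $T$-orbit. For either of them, Test B applies to the transvections $r=[a,0,0]$ and $s=[0,b,0]$.

For the other classes we use the classical isomorphism $\mathrm{GL}_4(2)\cong A_8$. The nontrivial 2-elements of $A_8$ form four classes, of cycle types $2^4$, $2^2$, $4\cdot2$ and $4^2$. The two classes of involutions have $105$ and $210$ elements respectively. There are $15\cdot7=105$ transvections, so they have type $2^4$. For the other three types take:

| type | $r$ | $s$ |
|---|---|---|
| $2^2$ | $(12)(56)$ | $(13)(78)$ |
| $4\cdot2$ | $(1234)(56)$ | $(1243)(78)$ |
| $4^2$ | $(1234)(5678)$ | $(1243)(5876)$ |

In each row, $r$ and $s$ act on $\{5,6,7,8\}$ as distinct commuting permutations, while $rs$ and $sr$ act on $\{1,2,3,4\}$ as different 3-cycles. Test A applies.

### Case (5)

Let $k=\mathbb F_{\sqrt q}$ and $H=\mathrm{PSL}_2(k)$. A unipotent element of $\mathrm{PSL}_2$ has a unique unipotent lift to $\mathrm{SL}_2$. So conjugacy of unipotent elements, and of pairs of them, can be tested in $\mathrm{SL}_2$. For $a\in k^\times$ put
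$$s_a=\begin{pmatrix}1&0\\-a&1\end{pmatrix}.$$
A matrix conjugating $s_a$ to $s_b$ is lower triangular. Hence $s_a$ and $s_b$ are conjugate in $\mathrm{SL}_2$ over a field exactly when $a/b$ is a square in that field. Also $s_1=w\triangleright u$.

Since $|k|\ge5$ is odd, $k$ has two distinct non-squares $a,b$. Both are squares in $\mathbb F_q$. Thus $s_a$ and $s_b$ are conjugate to $u$ in $\mathrm{PSL}_2(q)$, and they lie in a single $H$-class different from that of $u$.

Neither $s_a$ nor $s_b$ commutes with $u$. The pairs $(u,s_a)$ and $(u,s_b)$ are not conjugate, because
$$\operatorname{tr}(us_a)=2-a\ne2-b=\operatorname{tr}(us_b).$$
So (b) fails.

This proves Proposition 4, and with it Theorem 1. ∎

**Sources of the constructions.** Several are adapted from [ACG1]:

- the use of $\zeta^q$, and of a commuting pair in one factor of a product, in (1), where our second choice of $\eta$ generalizes their treatment of $q^d=9$;
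- the pair in (2);
- the diagonal conjugates of a Jordan block in (3);
- the passage to $A_8$ in (4), where the three classes in our table were known to be of type D by [AFGV];
- the passage to a subfield in (5).

## 5. Yetter–Drinfeld modules over PSLₙ(q)

We finish by recovering [ACG1, Theorem 1.4]. The classes outside Theorem 1 were first treated in [FGV1, FGV2] by means of abelian subracks. Here is a uniform version of that method.

**Corollary 5.** *Let $G=\mathrm{PSL}_n(q)$ be simple, and let $x\in G$ be non-semisimple and not of type $(3)$ in $\mathrm{PSL}_3(2)$. Then $\dim\mathfrak B(M)=\infty$ for every simple Yetter–Drinfeld module $M$ over $G$ supported on the class of $x$.*

For this corollary only, we use the following theorem of Heckenberger [H]. Let $(q_{ij})$ be a diagonal braiding in which each $q_{ii}\neq 1$ is a root of unity. Suppose that $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ for integers $a_{ij}$ with $a_{ii}=2$ and $-\operatorname{ord}q_{ii}<a_{ij}\le0$ for $i\ne j$. If the Nichols algebra is finite-dimensional, then $(a_{ij})$ is a Cartan matrix of finite type.

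*Proof.* The module $M$ defines a finite faithful cocycle. By Theorem 1 we may therefore assume that $n=2$ and $q\ge4$, or that $x$ is an involution of $\mathrm{PSL}_3(2)$.

In both cases $x$ lies in a subgroup $k\rtimes T$, where $k$ is a finite field of characteristic $p$, $1\ne T\le k^\times$, and $x$ corresponds to $1\in k$. In the first case take a Borel subgroup. In the second take $\mathbb F_4\rtimes\mathbb F_4^\times\le\mathrm{AGL}_2(2)\le\mathrm{SL}_3(2)$.

Choose an eigenvector $v\in M_x$ for the additive group $k$, with character $\chi$. The vectors $t\cdot v$, for $t\in T$, span a braided subspace of diagonal type with $q_{st}=\chi(s/t)$.

If $\chi(1)=1$, then $v$ generates a polynomial ring in $\mathfrak B(M)$, and we are done. Otherwise $\chi(1)$ is a primitive $p$-th root of unity, and integers $a_{st}$ as above exist. The matrix $(a_{st})$ is symmetric. Its entries depend only on $s/t$, so it has a constant row sum $\rho\le2$. Since $\sum_{t\in T}t=0$,
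$$\chi(1)^\rho=\prod_{t\in T}\chi(t)\chi(t^{-1})=1,$$
and so $p$ divides $\rho$.

Suppose $\dim\mathfrak B(M)<\infty$. Then $(a_{st})$ is positive definite, so $\rho>0$. Hence $p=\rho=2$ and all off-diagonal entries vanish, that is, $\chi(t+t^{-1})=1$ for all $t\in T\setminus\{1\}$. Now $|T|$ is odd. Pairing each $t\ne1$ with its inverse gives
$$1=\chi\Big(\sum_{t\in T}t\Big)=\chi(1),$$
a contradiction. ∎
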